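\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\twopresilt}{\mathsf{2-psilt}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\ovMP}{\overline{\mathsf{MP}}}
\DeclareMathOperator{\Cyc}{\mathsf{Cyc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
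\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ovcalT}{\overline{\calT}}
\newcommand{\ovcalF}{\overline{\calF}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\frakr}{\mathfrak{r}}

\title[Purely non-rigid regions of special biserial algebras]
{Purely non-rigid regions of gentle and special biserial algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an algebra $A$, the part of the real Grothendieck group $K_0(\proj A)_\R$
lying outside the g-vector cones is governed by the purely non-rigid region $R_0$.
Asai determined $R_0$ for complete gentle algebras and for complete special biserial
algebras in terms of maximal nonzero paths.
We give a short, self-contained proof of both theorems, valid over any field.
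One implication comes from a recurrence argument, which produces a 2-term presilting
complex directly from a real vector. The other is a computation with dimension vectors.
The proof uses neither canonical decompositions, nor tameness,
nor the classification of indecomposable modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The 2-term presilting complexes over an algebra $A$ are central objects of
\textit{$\tau$-tilting theory} \cite{AIR}.
Each such complex $U$ spans a \textit{g-vector cone} in the real Grothendieck group
$K_0(\proj A)_\R$, and these cones form a fan \cite{DIJ}.
The complement of this fan is called the \textit{non-rigid region}.

An element $\theta \in K_0(\proj A)_\R$ can also be read as a stability condition.
It gives King's category $\calW_\theta$ of semistable modules \cite{King} and
the two \textit{numerical torsion pairs} of Baumann-Kamnitzer-Tingley \cite{BKT}.
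With these, Asai \cite{Asai1} attached to $U$ an open neighborhood $N_U$
of the relative interior of its cone.
Asai-Iyama \cite{AsI} then showed that the non-rigid region can be recovered from
the 2-term presilting complexes and the \textit{purely non-rigid region}
\begin{align*}
R_0=R_0(A):=K_0(\proj A)_\R \setminus \bigcup_{0 \ne U \in \twopresilt A} N_U,
\end{align*}
where $\twopresilt A$ is the set of basic 2-term presilting complexes.

This paper gives a new proof of the main result of \cite{Asai2},
which determines $R_0$ for all \textit{complete special biserial algebras}.
For complete gentle algebras it reads as follows.
Here $\ovMP(A)$ is a finite set of maximal paths, $\Cyc(A)$ is the set of primitive
cycles all of whose powers are nonzero, $p_c$ is the cycle $c$ without its last arrow,
and $M(p)$ is the uniserial module of a path $p$.

\begin{Thm}[Theorem \ref{Thm_gentle}]
Suppose that $A$ is a complete gentle algebra.
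Then $\theta \in R_0$ if and only if $M(p) \in \calW_\theta$ for all $p \in \ovMP(A)$ and
$\theta(M(p_c))=0$ for all $c \in \Cyc(A)$.
Consequently, $R_0$ is a rational polyhedral cone.
\end{Thm}

The general statement is Theorem \ref{Thm_sp}, and we prove the two together.

The proof in \cite{Asai2} first passes to finite-dimensional algebras by
\cite{Kimura,VG}.
It then studies integral vectors through their canonical decompositions
\cite{DF,Plamondon,Fei,AsI}.
This requires the structure of general presentations over tame algebras
\cite{GLFS,PY}, which rests on \cite{CB1}, and the description of
the indecomposable modules, their homomorphisms and their Auslander-Reiten translates
\cite{BR,WW,CB2,Krause}.
A uniform estimate finally carries the result over to real vectors.

We use none of these results. Beyond standard module theory, we need only the fact
that the numerical torsion pairs are torsion pairs.
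The proof has two main steps.
\begin{itemize}
\item
Suppose that $\theta$ is positive on all prefixes of a path
which cannot be prolonged.
The partial sums of $\theta$ define a partial exchange of intervals.
It has a finite orbit because the total length is finite,
and this orbit is the matrix of a complex $U$ with $\theta \in N_U$
(Proposition \ref{Prop_positive}).
Rigidity of $U$ is then automatic.
\item
Suppose that $\theta$ satisfies the conditions of the theorem.
Then $A$ has a finite-dimensional gentle quotient over which
any $U$ with $\theta \in N_U$ satisfies $\theta(H^0(U))=\theta(H^{-1}(\nu U))$,
where $\nu$ is the Nakayama functor.
This forces $U=0$ (Proposition \ref{Prop_tiling}).
\end{itemize}

Several ingredients have precedents.
The closest work is Berggren's \cite{Berggren}.
For finite-dimensional gentle algebras, he traces strings through a real flow by a
\textit{flow algorithm} and decomposes each flow into routes and a vortex.
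He proposes the comparison with $R_0$ as a topic for further study.
Our interval exchange is a variant of that algorithm, and of the Dyck path model of
\cite{DLPPRT} for integral g-vectors of certain gentle algebras.
The finite orbit is found by the usual proof of Poincar\'e's recurrence theorem.
Lemma \ref{Lem_coker} is a strict form of the principle that
the stability of a string module can be read from its string \cite{STTVW};
we prove it directly.
The identity \eqref{Eq_Cartan} reflects the formula of \cite{JM} for
the symmetrized Cartan matrix of a gentle algebra.
Finally, the statement of Proposition \ref{Prop_positive} is essentially
\cite[Proposition 5.12]{Asai2}, and the elementary manipulations of paths in
Subsection \ref{Subsec_proof} are close to those in \cite[Section 5]{Asai2}.

The paper is organized as follows.
Section \ref{Sec_basic} collects the definitions concerning special biserial algebras.
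In Section \ref{Sec_pre}, we restate the condition $\theta \notin R_0$
in a form which does not mention rigidity.
The theorems are stated in Subsection \ref{Subsec_result},
the two main steps are carried out in Subsection \ref{Subsec_key},
and Subsection \ref{Subsec_proof} combines them.

\subsection{Notations}

Let $K$ be any field and $Q$ a finite quiver. Paths are composed from left to right.
The prefixes and suffixes of a path include the trivial ones and the path itself.
Ideals of the complete path algebra $\widehat{KQ}$ are understood to be closed.
Thus an algebra $A=\widehat{KQ}/I$ with radical $\frakr$ is the inverse limit of
the finite-dimensional algebras $A/\frakr^m$.

Modules are right modules. The categories of finitely generated projective modules and
of finite-dimensional modules are $\proj A$ and $\fd A$.
We put $D:=\Hom_K(?,K)$ and $P_i:=e_iA$, and $S_i$ is the top of $P_i$.
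For $\theta=\sum_{i \in Q_0}\theta_i[P_i] \in K_0(\proj A)_\R$ and $M \in \fd A$, set
$\theta(M):=\sum_i \theta_i \dim_K Me_i$.
The same formula is used over $A^\op$, so that $\theta(DM)=\theta(M)$.

\section{Basic properties of complete special biserial algebras}
\label{Sec_basic}

\subsection{Complete special biserial algebras}

Our definitions are those of \cite[Section 2]{Asai2}.

\begin{Def}\label{Def_sp}
The algebra $A=\widehat{KQ}/I$ is \textit{complete special biserial} if the following hold.
\begin{itemize}
\item[(a)]
The ideal $I$ has a finite generating set $\rho$ consisting of paths of length $\ge 2$
and of differences $p-q$ of two distinct such paths.
\item[(b)]
At most two arrows start, and at most two arrows end, at each vertex.
\item[(c)]
For each arrow $\alpha$, at most one arrow $\beta$ satisfies $\alpha\beta \notin I$,
and at most one arrow $\gamma$ satisfies $\gamma\alpha \notin I$.
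\end{itemize}
It is \textit{complete gentle} if, in addition, $\rho$ consists of paths of length $2$,
and each arrow is the first arrow of at most one of them and the last arrow of
at most one of them.
\end{Def}

From now on, $A$ is a complete special biserial algebra.
Let $I_+ \supset I$ be the ideal generated by all paths occurring in elements of $\rho$,
and put $A_+:=\widehat{KQ}/I_+$.
A path is \textit{admitted} if it does not lie in $I_+$.
Subpaths of admitted paths are admitted.

For a path $p=\alpha_1\cdots\alpha_l$ with $l \ge 0$, let $M(p)$ be the uniserial
representation with basis $m_0,\ldots,m_l$ such that $m_{k-1}\alpha_k=m_k$
and all other products of a basis vector with an arrow vanish.
We call $\theta(p):=\theta(M(p))$ the \textit{weight} of $p$.
It is the sum of the $\theta_i$ over the $l+1$ vertices of $p$.

Note that $M(p)$ is an $A$-module if and only if $p$ is admitted.
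Indeed, $I_+$ annihilates $M(p)$ if $p$ is admitted.
Conversely, a subpath $r$ of $p$ starting at $m_k$ satisfies $m_kr \ne 0$ and
$m_kr \ne m_kr'$ for all paths $r' \ne r$,
so no element of $\rho$ in which $r$ occurs annihilates $M(p)$.

\begin{Def}\label{Def_MP}
We use the following sets of paths in $Q$.
\begin{itemize}
\item[(1)]
The set $\ovMP_*(A)$ consists of the admitted paths $p$ of length $\ge 1$ such that
no path $p\alpha$ with $\alpha \in Q_1$ is admitted,
and of the $e_i$ such that at most one arrow starts at $i$.
\item[(2)]
The set $\ovMP^*(A)$ is defined dually, and $\ovMP(A):=\ovMP_*(A) \cap \ovMP^*(A)$.
\item[(3)]
The set $\Cyc(A)$ consists of the cycles which are not proper powers and all of whose
powers are nonzero in $A$.
Removing the last arrow of $c \in \Cyc(A)$ leaves a path $p_c$.
\end{itemize}
\end{Def}

\subsection{Complete gentle algebras}

Fix an ideal $\tI \subset I$ such that $\tA:=\widehat{KQ}/\tI$ is complete gentle.
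We encode $\tA$ by lines and cycles in the usual way
(cf.~\cite[Definition 2.10]{Asai2}).
Replace every vertex $i$ of $Q$ by two copies $x,\bar{x}$, and put
$\bar{\bar{x}}:=x$ and $\theta_x=\theta_{\bar{x}}:=\theta_i$.
By Definition \ref{Def_sp}, the arrows can be attached to the copies so that
\begin{itemize}
\item each copy has at most one incoming and at most one outgoing arrow;
\item $\alpha\beta \notin \tI$ if and only if $\alpha$ ends at the copy where $\beta$ starts.
\end{itemize}
Call the resulting quiver $\tQ$.
Its connected components are oriented \textit{cycles} and linearly oriented
\textit{lines}, possibly of length $0$.

This description also shows that $\tI$ exists.
By Definition \ref{Def_sp} (b) and (c), we can attach the arrows so that the first
property holds and $\alpha,\beta$ meet at a copy whenever $\alpha\beta \notin I$.
The second property then defines $\tI$.

We regard paths in $\tQ$ as paths in $Q$.
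Those of length $\ge 1$ are exactly the paths of length $\ge 1$ which are nonzero in $\tA$.
The definitions now translate as follows.

\begin{Lem}\label{Lem_dictionary}
The following assertions hold.
\begin{itemize}
\item[(1)]
The set $\ovMP_*(A)$ consists of the longest admitted paths starting at $x$,
where $x$ runs over the vertices of $\tQ$ at which only finitely many
admitted paths in $\tQ$ start. The dual statement holds for $\ovMP^*(A)$.
\item[(2)]
The set $\Cyc(\tA)$ consists of the closed paths going once around a cycle of $\tQ$.
\item[(3)]
The set $\ovMP(\tA)$ consists of the lines of $\tQ$, and of the $e_i$ such that
some line starts at a copy of $i$ and some line ends at a copy of $i$.
\end{itemize}
\end{Lem}

The difference between $A$ and $A_+$ is described by the next standard fact
(cf.~\cite{WW}).

\begin{Lem}\label{Lem_binomial}
Let $p-q \in \rho$, where $p \notin I$ is a path from $i$ to $j$.
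Then $P_i$ is finite-dimensional, $\soc P_i=Kp$, and $P_i \cong D(Ae_j)$.
\end{Lem}

\begin{proof}
Since $p=q \ne 0$ in $A$, both are paths in $\tQ$ from a copy of $i$ to a copy of $j$.
If they started at the same copy, we would have, say, $q=pc$ for a cycle $c$ in $Q$.
Then $p(1-c)=0$ in $A$, which is impossible because $1-c$ is invertible.
So they start at different copies, and likewise end at different copies.
Hence, for every arrow $\alpha$, one of $p\alpha,q\alpha$ lies in $\tI$,
and both vanish in $A$.
It follows that every path from $i$ which is nonzero in $A$ is a prefix of $p$ or of $q$.

Thus $P_i$ is a quotient of the representation $Y$ whose basis is obtained from those of
$M(p)$ and $M(q)$ by identifying the two first vectors and the two last vectors.
Each arrow acts on this basis as a partial injection,
so $\soc Y$ is spanned by the last vector.
Its image $p$ is nonzero, and therefore $P_i \cong Y$.
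The same argument for $A^\op$ gives $Ae_j \cong DY$.
\end{proof}

\section{Preliminary on silting theory}
\label{Sec_pre}

Let $\theta \in K_0(\proj A)_\R$.
A module $M \in \fd A$ belongs to $\calT_\theta$ (resp.~$\ovcalT_\theta$)
if $\theta(N)>0$ (resp.~$\theta(N) \ge 0$) for all its nonzero quotients $N$.
It belongs to $\calF_\theta$ (resp.~$\ovcalF_\theta$)
if $\theta(L)<0$ (resp.~$\theta(L) \le 0$) for all its nonzero submodules $L$.
By \cite[Subsection 3.1]{BKT}, both $(\ovcalT_\theta,\calF_\theta)$ and
$(\calT_\theta,\ovcalF_\theta)$ are torsion pairs in $\fd A$.
We put $\calW_\theta:=\ovcalT_\theta \cap \ovcalF_\theta$.

Let $U=(d \colon P^{-1} \to P^0)$ be a 2-term complex over $\proj A$.
It is \textit{presilting} if $\Hom(U,U[1])=0$ in the homotopy category.
It gives torsion pairs $(\ovcalT_U,\calF_U)$ and $(\calT_U,\ovcalF_U)$ in $\fd A$, where
\begin{align*}
\ovcalT_U&:=\{X \mid \text{$\Hom_A(d,X)$ is surjective}\}, &
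\ovcalF_U&:=\{X \mid \text{$\Hom_A(d,X)$ is injective}\}.
\end{align*}
Write $(?)^*:=\Hom_A(?,A)$. For $X \in \fd A$, we have
\begin{equation}\label{Eq_ker_coker}
\begin{aligned}
\Ker\Hom_A(d,X) &\cong \Hom_A(\Coker d,X), \\
D\Coker\Hom_A(d,X) &\cong D(X \otimes_A \Coker d^*) \cong \Hom_{A^\op}(\Coker d^*,DX).
\end{aligned}
\end{equation}
So, over a finite-dimensional quotient $\overline{A}$ of $A$,
the classes $\ovcalT_U$ and $\ovcalF_U$ restrict to
${^\perp H^{-1}(\nu\overline{U})}$ and $H^0(\overline{U})^\perp$,
where $\overline{U}:=U \otimes_A \overline{A}$.
They are therefore the classes of \cite[Definition 3.6]{Asai2}.
The set $N_U$ in the definition of $R_0$ is
\begin{align*}
N_U:=\{\theta \mid \calT_U \subset \calT_\theta,\ \calF_U \subset \calF_\theta\}
=\{\theta \mid \ovcalF_\theta \subset \ovcalF_U,\ \ovcalT_\theta \subset \ovcalT_U\}.
\end{align*}

\begin{Def}
A finitely generated module is \textit{$\theta$-positive} if $\theta(N)>0$ for all its
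nonzero finite-dimensional quotients $N$.
A \textit{$\theta$-witness} over $A$ is a non-isomorphism $d$ in $\proj A$ such that
$\Coker d$ is $\theta$-positive and $\Coker d^*$ is $(-\theta)$-positive.
\end{Def}

The duality $d \mapsto d^*$ exchanges $\theta$-witnesses over $A$ and
$(-\theta)$-witnesses over $A^\op$.

\begin{Lem}\label{Lem_witness}
We have $\theta \notin R_0$ if and only if there is a $\theta$-witness over $A$.
In particular, $R_0(A^\op)=-R_0(A)$.
\end{Lem}

\begin{proof}
Since $(\calT_\theta,\ovcalF_\theta)$ is a torsion pair,
$M$ is $\theta$-positive if and only if $\Hom_A(M,\ovcalF_\theta)=0$.
Moreover, $D$ sends $\ovcalT_\theta$ onto the class $\ovcalF_{-\theta}$ for $A^\op$.
By \eqref{Eq_ker_coker}, a non-isomorphism $d$ is thus a $\theta$-witness if and only if
its complex $U$ satisfies
\begin{align}\label{Eq_witness}
\ovcalF_\theta \subset \ovcalF_U \quad \text{and} \quad \ovcalT_\theta \subset \ovcalT_U.
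\end{align}
This gives the ``only if'' part.
For the converse, it is enough to show that \eqref{Eq_witness} makes $U$ presilting,
since then $\theta \in N_V$ for any indecomposable direct summand $V$ of $U$.

Put $M:=\Coker d$, and let $f \colon P^{-1} \to P^0$ be any morphism.
For each $m$, we have $M/M\frakr^m \in \calT_\theta \subset \ovcalT_U$,
so the composite of $f$ with $P^0 \to M/M\frakr^m$ factors through $d$.
Hence $f=sd+dt$ is solvable modulo $\frakr^m$ in endomorphisms $s$ of $P^0$ and
$t$ of $P^{-1}$.
The solutions over the algebras $A/\frakr^m$ form an inverse system of nonempty
finite-dimensional affine spaces.
Such a system satisfies the Mittag-Leffler condition, so its limit is nonempty.
Thus $f$ is null-homotopic.
\end{proof}

\begin{Lem}\label{Lem_change}
The following assertions hold.
\begin{itemize}
\item[(1)]
If $d$ is a $\theta$-witness over $A$ and $B=A/J$ with $J \subset \frakr$,
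then $d \otimes_A B$ is a $\theta$-witness over $B$.
\item[(2)]
If there is a $\theta$-witness over $A_+$, then there is one over $A$.
\end{itemize}
\end{Lem}

\begin{proof}
(1)
The two cokernels are replaced by quotients of themselves,
and $d \otimes_A B$ is not an isomorphism by Nakayama's lemma.

(2)
Lift the witness to a morphism $d$ in $\proj A$, and suppose that $d$ is not a witness.
By duality, we may assume that $\Coker d$ has a nonzero finite-dimensional quotient $N$
with $\theta(N) \le 0$. Choose $N$ of minimal dimension.
It is not an $A_+$-module, so $np \ne 0$ for some $n \in N$ and some $p$ as in
Lemma \ref{Lem_binomial}.
By that lemma, the map $P_i \to N$, $a \mapsto na$, is injective and splits.
Minimality gives $N \cong P_i$.
It also gives $\theta(P_i/L)>0$, and hence $\theta(L)<0$,
for all submodules $0 \ne L \subsetneq P_i$.

Now let $d' \colon P_j \to P_i$ be left multiplication by $p$.
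Then $\Coker d'$ is a proper quotient of $P_i$, and
$D\Coker (d')^*=D(Ae_j/Ap)$ is a proper submodule of $D(Ae_j) \cong P_i$.
So $d'$ is a $\theta$-witness.
\end{proof}

\section{Descriptions of the purely non-rigid regions}

\subsection{Results}
\label{Subsec_result}

We begin with the gentle case.

\begin{Thm}\label{Thm_gentle}\cite[Theorem 5.1]{Asai2}
Suppose that $A$ is a complete gentle algebra.
Then these conditions on $\theta \in K_0(\proj A)_\R$ are equivalent.
\begin{itemize}
\item[(a)]
$\theta \in R_0$.
\item[(b)]
$M(p) \in \calW_\theta$ for all $p \in \ovMP(A)$, and every $c \in \Cyc(A)$ has
a cyclic permutation $c'$ with $M(p_{c'}) \in \calW_\theta$.
\item[(b$'$)]
$M(p) \in \calW_\theta$ for all $p \in \ovMP(A)$, and
$\theta(M(p_c))=0$ for all $c \in \Cyc(A)$.
\end{itemize}
Consequently, $R_0$ is a rational polyhedral cone.
\end{Thm}

For general $A$, let $\widetilde{\calW}_\theta \subset \fd\tA$ consist of the modules
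having a filtration whose factors are $A$-modules in $\calW_\theta$.
We also use the following notion.

\begin{Def}
A path is \textit{semistable} if it has weight $0$ and all its prefixes have
weight $\ge 0$; in other words, if its uniserial representation is $\theta$-semistable.
A \textit{$\theta$-tiling} is a set of admitted semistable paths in $\tQ$,
called \textit{tiles}, which together visit every vertex of $\tQ$ exactly once.
\end{Def}

Conditions (a)--(c) below are those of \cite[Theorem 5.8]{Asai2}.
Condition (d) is a convenient restatement of (c).

\begin{Thm}\label{Thm_sp}
Suppose that $A=\widehat{KQ}/I$ is a complete special biserial algebra, and that
$\tA=\widehat{KQ}/\tI$ is any complete gentle algebra with $\tI \subset I$.
Then these conditions on $\theta \in K_0(\proj A)_\R$ are equivalent.
\begin{itemize}
\item[(a)]
$\theta \in R_0$.
\item[(b)]
$\theta \in R_0(\tA)$, and $M(p) \notin \calT_\theta$ for all $p \in \ovMP_*(A)$.
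\item[(b$'$)]
$\theta \in R_0(\tA)$, and $M(p) \notin \calF_\theta$ for all $p \in \ovMP^*(A)$.
\item[(c)]
$M(p) \in \widetilde{\calW}_\theta$ for all $p \in \ovMP(\tA)$, and
every $c \in \Cyc(\tA)$ has a cyclic permutation $c'$ with
$M(p_{c'}) \in \widetilde{\calW}_\theta$.
\item[(d)]
There is a $\theta$-tiling.
\end{itemize}
Consequently, $R_0$ is a finite union of rational polyhedral cones,
and it lies in the hyperplane $\sum_{i \in Q_0}\theta_i=0$.
\end{Thm}

\subsection{Key arguments}
\label{Subsec_key}

Both theorems will follow from the next two propositions.

\begin{Prop}\label{Prop_tiling}
If there is a $\theta$-tiling, then $\theta \in R_0$.
\end{Prop}

\begin{Prop}\label{Prop_positive}
Let $x_0$ be a vertex of $\tQ$.
If all admitted paths in $\tQ$ starting at $x_0$, including the trivial one,
have positive weight, then $\theta \notin R_0$.
\end{Prop}

The first one needs no further preparation.

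\begin{proof}[Proof of Proposition \ref{Prop_tiling}]
Let $B$ be the quotient of $\tA$ by the arrows which lie on no tile.
It has a basis consisting of the $e_i$ and the nontrivial subpaths of tiles.
These paths are admitted, so $B$ is a finite-dimensional quotient of $A$.

Write the tile through a vertex $x$ of $\tQ$ as $q_xp_x$,
where $q_x$ ends and $p_x$ starts at $x$.
Since the tile is semistable, we have $M(p_x) \in \ovcalF_\theta$,
$M(q_x) \in \ovcalT_\theta$ and $\theta(p_x)+\theta(q_x)=\theta_x$.
If $x,\bar{x}$ are the copies of $i$, then the basis of $B$ gives exact sequences
\begin{gather*}
0 \to e_iB \to M(p_x) \oplus M(p_{\bar{x}}) \to S_i \to 0, \\
0 \to S_i \to M(q_x) \oplus M(q_{\bar{x}}) \to D(Be_i) \to 0.
\end{gather*}
Hence $B \in \ovcalF_\theta$, $DB \in \ovcalT_\theta$ and $\theta(e_iB)+\theta(Be_i)=0$.
With $(?)^*=\Hom_B(?,B)$, the last equality says
\begin{align}\label{Eq_Cartan}
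\theta(P^*)=-\theta(P) \quad \text{for all $P \in \proj B$}.
\end{align}

Suppose that $\theta \notin R_0$.
Lemmas \ref{Lem_witness} and \ref{Lem_change} (1) give a $\theta$-witness
$d \colon P^{-1} \to P^0$ over $B$.
By \eqref{Eq_witness}, $d^*=\Hom_B(d,B)$ is injective and
$Dd \cong \Hom_B(d,DB)$ is surjective.
So both $d$ and $d^*$ are injective, and \eqref{Eq_Cartan} yields
\begin{align*}
\theta(\Coker d)=\theta(P^0)-\theta(P^{-1})
=\theta((P^{-1})^*)-\theta((P^0)^*)=\theta(\Coker d^*) \le 0.
\end{align*}
As $\Coker d$ is $\theta$-positive, it is zero.
Thus $d$ is an isomorphism, a contradiction.
\end{proof}

We turn to Proposition \ref{Prop_positive}, for which we must construct a witness.
By Lemma \ref{Lem_change} (2), \textit{we may and do assume $A=A_+$
for the rest of this subsection.}
So every path which is not admitted vanishes in $A$.

The construction takes place in an infinite quiver which records the partial sums of
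$\theta$ along paths.
We discard the countable group $\Lambda:=\sum_i \Z\theta_i \subset \R$,
so that these sums are never zero.

\begin{Def}
Let $\Gamma$ be the following quiver.
\begin{itemize}
\item
The vertices are the triples $u=(x,a,b)$ with $x \in \tQ_0$,
$a,b \in \R \setminus \Lambda$ and $b-a=\theta_x$.
We say that $u$ lies \textit{over} $x$, and put $a_u:=a$, $b_u:=b$ and
$\bar{u}:=(\bar{x},-b,-a)$.
\item
For each arrow $\alpha \colon x \to y$ of $\tQ$ and each vertex $(x,a,b)$ with $b>0$,
there is an arrow $(x,a,b) \to (y,b,b+\theta_y)$ with label $\alpha$.
\end{itemize}
A vertex $(x,a,b)$ is a \textit{peak} if $a<0<b$, and a \textit{deep} if $b<0<a$.
A \textit{link} is a path in $\Gamma$ from a peak to a deep whose label is admitted.
A peak or deep is \textit{free} if it is not an end of a link.
A \textit{chain} is a finite sequence
$z_0,\bar{z}_0,z_1,\bar{z}_1,\ldots,z_r,\bar{z}_r$ of peaks and deeps, with $r \ge 0$,
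such that $z_0$ and $\bar{z}_r$ are free and
$\bar{z}_{k-1},z_k$ are the two ends of a link, in either order, for $1 \le k \le r$.
\end{Def}

The involution $u \mapsto \bar{u}$ preserves peaks and preserves deeps.
Each vertex of $\Gamma$ has at most one incoming and at most one outgoing arrow.
No arrow enters a peak, and no arrow leaves a deep.
So each peak or deep is an end of at most one link,
and a chain containing one end of a link also contains the other.

\begin{Lem}\label{Lem_chain}
Under the assumption of Proposition \ref{Prop_positive}, there is a chain.
\end{Lem}

\begin{proof}
The admitted paths from $x_0$ have a minimal weight $\delta>0$.
This is clear if there are finitely many of them.
Otherwise they wind around a cycle.
Each full turn then adds the same amount to the weight, and this amount must be $\ge 0$,
so the minimum is attained within the first turn.

A path in $\Gamma$ with label $p$ starting at $(x,a,b)$ ends at a vertex with
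last coordinate $a+\theta(p)$. Hence
\begin{align*}
J:=\{(x_0,a,b) \in \Gamma_0 \mid -\delta<a<0\}
\end{align*}
consists of free peaks.

By the coordinate $a$, the set $E$ of all peaks and deeps is, up to a countable set,
a disjoint union of intervals of finite total length $\sum_x|\theta_x|$.
Let $\mu$ be the partial map on $E$ which exchanges the two ends of each link.
The peaks at which a link with a given label starts form an interval,
on which $\mu$ is a translation, and there are countably many labels.
So the partial map $T(z):=\mu(\bar{z})$ is injective and preserves Lebesgue measure.
Its image is disjoint from $J$.

If all powers of $T$ were defined on the whole of $J$, then $J,T(J),T^2(J),\ldots$ would be
pairwise disjoint subsets of $E$ of measure $\delta$, which is impossible.
So there are $z_0 \in J$ and $r \ge 0$ such that $z_k:=T^k(z_0)$ is defined exactly for
$k \le r$. Then $\bar{z}_r$ is free, and we have a chain.
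\end{proof}

Let $C$ be the set of members of a chain.
For each pair $\{z,\bar{z}\} \subset C$ lying over the copies of $i$,
take a copy of $P_i$ with generator $e_z=e_{\bar{z}}$.
Let $P^0$ be the direct sum of these modules for the pairs of peaks,
and $P^{-1}$ the direct sum for the pairs of deeps. Define
\begin{align*}
d_C \colon P^{-1} \to P^0, \qquad d_C(e_w):=\sum e_zp,
\end{align*}
where the sum runs over the links ending at $w$ or $\bar{w}$,
and $z$ and $p$ denote the source and the label of the link.

\begin{Ex}
Let $A$ be the Kronecker algebra, so that $\tQ$ consists of $\alpha \colon x \to y$ and
$\beta \colon \bar{x} \to \bar{y}$. Let $\theta=6[P_1]-4[P_2]$, where $1$ is the source.
The free peak $z_0=(x,-1,5)$ begins a chain with the links
\begin{align*}
\bar{z}_0=(\bar{x},-5,1) &\xrightarrow{\beta} (\bar{y},1,-3)=z_1, &
\bar{z}_1=(y,3,-1) &\xleftarrow{\alpha} (x,-3,3)=z_2, \\
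\bar{z}_2=(\bar{x},-3,3) &\xrightarrow{\beta} (\bar{y},3,-1)=z_3, &
\bar{z}_3=(y,1,-3) &\xleftarrow{\alpha} (x,-5,1)=z_4,
\end{align*}
and $d_C$ is the presilting complex $P_2^{\oplus 2} \to P_1^{\oplus 3}$.
\end{Ex}

\begin{Lem}\label{Lem_coker}
For every chain, $\Coker d_C$ is $\theta$-positive.
\end{Lem}

\begin{proof}
Let $N$ be a finite-dimensional quotient of $\Coker d_C$.
We span $N$ by vectors indexed by the vertices of $\Gamma$,
and then compute $\theta(N)$ by summation by parts.

(i) \textit{A spanning family.}
For a peak $z \in C$, let $n_z \in N$ be the image of $e_z$.
If there is a path in $\Gamma$ from a peak $z \in C$ to a vertex $u$, then $z$ and the path
are unique, and we put $n_u:=n_zp$, where $p$ is the label.
For all other $u$, put $n_u:=0$.
Then $n_v=n_u\alpha$ for each arrow $u \to v$ with label $\alpha$.
Only finitely many $n_u$ are nonzero, because $C$ is finite and long paths annihilate $N$.

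For a peak $z$, we have $n_z=n_{\bar{z}}$.
For a deep $w$, the vector $n_w$ vanishes unless $w$ is linked to a peak in $C$.
So $n_w=n_{\bar{w}}=0$ if $w \notin C$,
while $n_w+n_{\bar{w}}$ is the image of $d_C(e_w)$, and hence zero, if $w \in C$.
If $a_u,b_u>0$, then $\bar{u}$ is not a peak and has no incoming arrow, so $n_{\bar{u}}=0$.
Therefore the spaces $L_u:=Kn_u+Kn_{\bar{u}}=L_{\bar{u}}$ satisfy
\begin{align}\label{Eq_L}
L_u=Kn_u \quad \text{if $a_u>0$ or $b_u>0$}.
\end{align}
In particular, $\dim_K L_u \le 1$ for all $u$.

Let $\alpha \colon x \to y$ be an arrow of $\tQ$, and let $u=(x,a,b)$ and
$v=(y,b,b+\theta_y)$. Then
\begin{align}\label{Eq_action}
L_u\alpha=\begin{cases} L_v & (b>0), \\ 0 & (b<0). \end{cases}
\end{align}
The first case follows from \eqref{Eq_L}.
In the second case $a_{\bar{u}}>0$, so $L_u=Kn_{\bar{u}}$ and $\bar{u}$ is not a peak.
Thus $n_{\bar{u}}$ is zero or lies in $N\beta$ for an arrow $\beta$ ending at $\bar{x}$,
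and $\beta\alpha=0$.

By \eqref{Eq_action} and $L_u=L_{\bar{u}}$, the sum of all $L_u$ is a submodule of $N$.
It contains the generators, so it equals $N$.
Hence $Ne_i=\sum_{\text{$u$ over $x$}}L_u$ for each copy $x$ of $i$.

(ii) \textit{A formula for $\theta(N)$.}
Order the vertices over each $x$ by the coordinate $a$, or equivalently by $b$.
Let $g(u) \in \{0,1,2\}$ count how many of the two spaces
\begin{align*}
\sum_{u'<u}L_{u'} \qquad \text{and} \qquad \sum_{u'>u}L_{u'}
\end{align*}
fail to contain $L_u$. The function $g$ has finite support and the following properties.
\begin{itemize}
\item[(g1)]
$\sum_{\text{$u$ over $x$}}g(u)=2\dim_K Ne_i$ for each copy $x$ of $i$.
Indeed, the sum counts the members of two bases of $Ne_i$, extracted from the spanning
family in increasing and in decreasing order.
\item[(g2)]
$g(\bar{u})=g(u)$, since $u \mapsto \bar{u}$ reverses the order.
\item[(g3)]
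$g(u) \ge g(v)$ for each arrow $u \to v$.
Indeed, by \eqref{Eq_action}, multiplication by the label turns an inclusion
$L_u \subset \sum_{u'<u}L_{u'}$ into $L_v \subset \sum_{v'<v}L_{v'}$,
and likewise with $>$ in place of $<$.
\end{itemize}
By (g1), we have $4\theta(N)=\sum_u g(u)b_u-\sum_u g(u)a_u$.
In the terms $g(u)b_u$ with $b_u<0$ and the terms $g(u)a_u$ with $a_u<0$,
substitute $\bar{u}$ for $u$. By (g2), this gives
\begin{align*}
2\theta(N)=\sum_{b_u>0}g(u)b_u-\sum_{a_v>0}g(v)a_v.
\end{align*}
If $a_v>0$ and $g(v) \ne 0$, then $n_v \ne 0$ by \eqref{Eq_L},
so there is an arrow $u \to v$, and $b_u=a_v$.
Write $u^+$ for the successor of $u$ in $\Gamma$, and read $g(u^+)$ as $0$
if there is none. We obtain
\begin{align}\label{Eq_sum}
2\theta(N)=\sum_{b_u>0}b_u\bigl(g(u)-g(u^+)\bigr),
\end{align}
and every term is nonnegative by (g3).

(iii) \textit{Strictness.}
Suppose that $\theta(N) \le 0$. We show that $N=0$.
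By \eqref{Eq_sum}, $g(u)=g(u^+)$ whenever $b_u>0$.
So $g$ is constant along links, and by (g2) it is constant on $C$.

We claim that $g(z_0)=0$.
If the free vertex $z_0$ is a deep, then $L_{z_0}=Kn_{z_0}=0$.
Suppose that it is a peak and $g(z_0)>0$.
The maximal path from $z_0$ repeats no vertex, so it has a last vertex $u$ with $g(u)>0$.
Then $n_u \ne 0$ by \eqref{Eq_L}, so the path from $z_0$ to $u$ has an admitted label.
As $z_0$ is free, $u$ is not a deep, and hence $b_u>0$.
But then $g(u^+)=g(u)>0$, contrary to the choice of $u$. This proves the claim.

Thus $g$ vanishes on $C$.
By (g3), it vanishes wherever $n_u \ne 0$, and by (g2), wherever $L_u \ne 0$.
So $g=0$, and (g1) gives $N=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_positive}]
Take a chain by Lemma \ref{Lem_chain}.
Since $C \ne \emptyset$ and links have length $\ge 1$, the map $d_C$ is not an isomorphism.
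Its cokernel is $\theta$-positive by Lemma \ref{Lem_coker}.

The map $(x,a,b) \mapsto (x,b,a)$ identifies $\Gamma^\op$ with the quiver $\Gamma$
constructed from $A^\op$ and $-\theta$.
It commutes with $u \mapsto \bar{u}$, exchanges peaks and deeps, and reverses links.
So it takes our chain to a chain for $A^\op$ and $-\theta$, whose morphism is
the transpose $d_C^*$.
By Lemma \ref{Lem_coker} again, $\Coker d_C^*$ is $(-\theta)$-positive.
Therefore $d_C$ is a $\theta$-witness, and $\theta \notin R_0$ by Lemma \ref{Lem_witness}.
\end{proof}

\subsection{Proof of Theorems \ref{Thm_gentle} and \ref{Thm_sp}}
\label{Subsec_proof}

Now $A$ is again an arbitrary complete special biserial algebra.
It remains to compare the following conditions on the weights of paths in $\tQ$.
\begin{itemize}
\item[(S)]
At every vertex of $\tQ$, some admitted path of weight $\le 0$ starts.
\item[(S$'$)]
At every vertex of $\tQ$, some admitted path of weight $\ge 0$ ends.
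\item[(G)]
Every line of $\tQ$ is semistable, and on every cycle of $\tQ$ the $\theta_x$ sum to $0$.
\end{itemize}

\begin{Lem}\label{Lem_paths}
The following assertions hold.
\begin{itemize}
\item[(1)]
If the $\theta_x$ sum to $0$ on a cycle, then deleting a suitable arrow of this cycle
leaves a semistable path.
\item[(2)]
If all lines are semistable, then $\theta_i=0$ whenever $e_i \in \ovMP(\tA)$.
\item[(3)]
Conditions \textup{(S)} and \textup{(S$'$)} together imply \textup{(G)}.
\item[(4)]
If \textup{(G)} and one of \textup{(S)}, \textup{(S$'$)} hold, then there is a $\theta$-tiling.
\end{itemize}
\end{Lem}

\begin{proof}
(1)
Form the partial sums of the $\theta_x$ around the cycle, and delete the arrow leaving
a vertex at which the partial sum is minimal.

(2)
A semistable path has $\theta_x \ge 0$ at its first vertex and $\theta_x \le 0$ at its last.
Now apply Lemma \ref{Lem_dictionary} (3).

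(3)
Start at any vertex and apply (S) repeatedly, each time at the successor of the vertex
where the previous path ended.
On a line, this shows that every suffix has weight $\le 0$.
On a cycle, it gives arbitrarily long paths of weight $\le 0$,
so the sum over the cycle is $\le 0$.
Dually, (S$'$) shows that every prefix of a line has weight $\ge 0$,
and that the sum over a cycle is $\ge 0$.

(4)
By duality, we may assume (S).
By (G) and (1), the vertices of $\tQ$ are partitioned into semistable paths.
Let $\ell$ be one of them, starting at $x$,
and let $p$ be its shortest prefix of weight $\le 0$.
Then $p$ is semistable.
It is a prefix of the path from $x$ provided by (S), so it is admitted.
We take $p$ as a tile.
The remaining vertices of $\ell$, if any, form a shorter semistable path,
and we continue with this path.
\end{proof}

If $\theta \in R_0$, then Proposition \ref{Prop_positive} gives (S),
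and the same proposition for $A^\op$ and $-\theta$ gives (S$'$).
Together with Lemma \ref{Lem_paths} and Proposition \ref{Prop_tiling}, we get
\begin{equation}\label{Eq_circle}
\theta \in R_0
\ \Longrightarrow\ \text{(S) and (S$'$)}
\ \Longrightarrow\ \text{(G) and (S)}
\ \Longrightarrow\ \text{a $\theta$-tiling exists}
\ \Longrightarrow\ \theta \in R_0.
\end{equation}
So all these conditions are equivalent.
The same holds with ``(G) and (S$'$)'' in the third place.

\begin{proof}[Proof of Theorem \ref{Thm_gentle}]
Take $\tA=A$, so that all paths in $\tQ$ are admitted.
Then (G) gives a $\theta$-tiling by Lemma \ref{Lem_paths} (1).
Hence (a) is equivalent to (G) by \eqref{Eq_circle}.
Condition (G) is equivalent to (b$'$) by Lemmas \ref{Lem_dictionary} and
\ref{Lem_paths} (2), and (b$'$) is equivalent to (b) by Lemma \ref{Lem_paths} (1).
Finally, (G) is a finite system of homogeneous linear equations and weak inequalities
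with integer coefficients, so it defines a rational polyhedral cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_sp}]
$\text{(a)} \Leftrightarrow \text{(d)}$:
This is contained in \eqref{Eq_circle}.

$\text{(a)} \Leftrightarrow \text{(b)}$:
We have just seen that $\theta \in R_0(\tA)$ is equivalent to (G).
Assume (G), and let $x$ be a vertex of $\tQ$.
If infinitely many admitted paths start at $x$, then one of them visits every vertex of
a cycle exactly once. It has weight $0$, so (S) holds at $x$.
Otherwise, let $p$ be the longest admitted path from $x$.
The nonzero quotients of $M(p)$ correspond to the prefixes of $p$,
so (S) holds at $x$ if and only if $M(p) \notin \calT_\theta$.
By Lemma \ref{Lem_dictionary} (1), condition (b) is therefore equivalent to
``(G) and (S)'', and \eqref{Eq_circle} applies.

$\text{(a)} \Leftrightarrow \text{(b$'$)}$:
This is dual.

$\text{(c)} \Leftrightarrow \text{(d)}$:
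For a path $p$ in $\tQ$, the module $M(p)$ is uniserial,
and its subfactors are the $M(q)$ for subpaths $q$.
So $M(p) \in \widetilde{\calW}_\theta$ if and only if deleting some arrows cuts $p$ into
admitted semistable paths.
By Lemma \ref{Lem_dictionary}, (c) thus gives a $\theta$-tiling.
Conversely, a $\theta$-tiling omits at least one arrow of each cycle,
so it gives the conditions of (c) for the cycles and for the lines.
In particular, the lines are semistable,
and Lemma \ref{Lem_paths} (2) covers the remaining paths $e_i \in \ovMP(\tA)$.

There are finitely many partitions of the vertices of $\tQ$ into admitted paths,
and the $\theta$ for which a given partition is a $\theta$-tiling form
a rational polyhedral cone.
By (d), $R_0$ is the union of these cones.
Adding the weights of all tiles gives $2\sum_{i \in Q_0}\theta_i=0$.
\end{proof}

\begin{thebibliography}{DLPPRT}
\bibitem[AIR]{AIR}
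T. Adachi, O. Iyama, I. Reiten,
\textit{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.
\bibitem[Asa1]{Asai1}
S. Asai,
\textit{The wall-chamber structures of the real Grothendieck groups},
Adv. Math. \textbf{381} (2021), 107615.
\bibitem[Asa2]{Asai2}
S. Asai,
\textit{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras},
arXiv:2201.09543.
\bibitem[AsI]{AsI}
S. Asai, O. Iyama,
\textit{Semistable torsion classes and canonical decompositions in Grothendieck groups},
arXiv:2112.14908.
\bibitem[BKT]{BKT}
P. Baumann, J. Kamnitzer, P. Tingley,
\textit{Affine Mirkovi\'{c}-Vilonen polytopes},
Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{120} (2014), 113--205.
\bibitem[Ber]{Berggren}
J. Berggren,
\textit{Flows on gentle algebras},
arXiv:2507.12688.
\bibitem[BR]{BR}
M. C. R. Butler, C. M. Ringel,
\textit{Auslander--Reiten sequences with few middle terms and applications to string algebras},
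Comm. Algebra \textbf{15} (1987), 145--179.
\bibitem[CB1]{CB1}
W. Crawley-Boevey,
\textit{On tame algebras and bocses},
Proc. London Math. Soc. (3) \textbf{56} (1988), 451--483.
\bibitem[CB2]{CB2}
W. Crawley-Boevey,
\textit{Maps between representations of zero-relation algebras},
J. Algebra \textbf{126} (1989), 259--263.
\bibitem[DIJ]{DIJ}
L. Demonet, O. Iyama, G. Jasso,
\textit{$\tau$-tilting finite algebras, bricks, and g-vectors},
Int. Math. Res. Not. IMRN 2019, no. 3, 852--892.
\bibitem[DLPPRT]{DLPPRT}
B. Dequ\^ene, M. Lapointe, Y. Palu, P.-G. Plamondon, C. Reutenauer, H. Thomas,
\textit{A generalization of perfectly clustering words and band bricks for certain gentle algebras},
arXiv:2301.07222.
\bibitem[DF]{DF}
H. Derksen, J. Fei,
\textit{General presentations of algebras},
Adv. Math. \textbf{278} (2015), 210--237.
\bibitem[Fei]{Fei}
J. Fei,
\textit{Tropical $F$-polynomials and general presentations},
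arXiv:1911.10513.
\bibitem[GLFS]{GLFS}
C. Geiss, D. Labardini-Fragoso, J. Schr\"{o}er,
\textit{Schemes of modules over gentle algebras and laminations of surfaces},
arXiv:2005.01073.
\bibitem[JM]{JM}
J. A. Jim\'enez Gonz\'alez, A. Mr\'oz,
\textit{A graph theoretic model for the derived categories of gentle algebras and
their homological bilinear forms},
arXiv:2407.04817.
\bibitem[Kim]{Kimura}
Y. Kimura,
\textit{Tilting theory of noetherian algebras},
arXiv:2006.01677.
\bibitem[Kin]{King}
A. D. King,
\textit{Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.
\bibitem[Kra]{Krause}
H. Krause,
\textit{Maps between tree and band modules},
J. Algebra \textbf{137} (1991), 186--194.
\bibitem[Pla]{Plamondon}
P.-G. Plamondon,
\textit{Generic bases for cluster algebras from the cluster category},
Int. Math. Res. Not. IMRN 2013, no. 10, 2368--2420.
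\bibitem[PY]{PY}
P.-G. Plamondon, T. Yurikusa, with an appendix by B. Keller,
\textit{Tame algebras have dense g-vector fans},
Int. Math. Res. Not. IMRN, doi:10.1093/imrn/rnab105.
\bibitem[STTVW]{STTVW}
S. Schroll, A. Tattar, H. Treffinger, Y. Valdivieso, N. J. Williams,
\textit{Stability spaces of string and band modules},
arXiv:2208.15000.
\bibitem[VG]{VG}
O. van Garderen,
\textit{Stability over cDV singularities and other complete local rings},
arXiv:2107.07758.
\bibitem[WW]{WW}
B. Wald, J. Waschb\"{u}sch,
\textit{Tame biserial algebras},
J. Algebra \textbf{95} (1985), 480--500.
\end{thebibliography}

\end{document}
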